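\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\Id{I}
\def\KK{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Compressed quantum tomography from $(3/2)^n$ Pauli settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tomography experiment on $n$ qubits typically measures each qubit in
the eigenbasis of a Pauli matrix and records the frequencies of all
$2^n$ outcomes. There are $3^n$ such \emph{settings}. The theory of
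compressed sensing shows that about $r2^n$ random settings determine a
state of rank $r$, but it uses only one number from each. We find the
number of settings needed when all outcomes are used. Trace-norm
minimization recovers any fixed state of bounded rank from
$(3/2)^n\operatorname{poly}(n)$ uniformly random settings, with a
Lipschitz bound under noise. For an explicit biased choice,
$O(r\log(2r)(3/2)^n)$ settings give exact recovery in every rank. Every
non-adaptive scheme needs $\Omega(r(3/2)^n)$. The main proof uses the
golfing scheme preconditioned by an inverse covariance, as introduced
by Kueng and Gross for anisotropic sparse recovery. We control the
covariance one qubit at a time, using the monogamy of entanglement.
\end{abstract}

\section{Introduction and Results}

A \emph{state} of $n$ qubits is a positive semidefinite matrix $\rho$
of unit trace on $(\CC^2)^{\otimes n}=\CC^d$, where $d=2^n$. Compressed
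tomography aims to reconstruct a state of low rank from an incomplete
set of measurements.

More precisely, let $\ket{i,\pm}$ be the eigenvectors of the Pauli
matrix $\sigma_i$, $i=1,2,3$. A \emph{setting} $b\in\{1,2,3\}^n$
specifies the product basis $\ket{b,s}=\bigotimes_j\ket{b_j,s_j}$,
$s\in\{\pm\}^n$. For a Hermitian matrix $X$, write
\[
  X(b,s)=\bra{b,s}X\ket{b,s}.
\]
Repeated measurements in the setting $b$ reveal the probability
distribution $\rho(b,\cdot)$. Given settings $b_1,\dots,b_m$, one
solves the convex problem
\begin{equation}\label{eq:program}
  \min_{X=X^*}\|X\|_1\quad\text{subject to}\quad
  X(b_k,s)=\rho(b_k,s)\ \text{ for all }k,s,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. The constraints force $\tr X=1$,
so the minimizers are exactly the states that agree with the data. We
say that the settings \emph{determine} $\rho$ if $\rho$ is the only
minimizer. The question is how large $m$ has to be.

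Random settings are what compressed tomography experiments use
\cite{schwemmer,riofrio}. The available guarantees, however, concern
single expectation values $\tr(P\rho)$ of \emph{Pauli strings}
$P\in\{\Id,\sigma_1,\sigma_2,\sigma_3\}^{\otimes n}$. One can extract a
uniformly random string from a uniformly random setting and discard the
rest of the data. Up to powers of $n$, this gives the best previous
bound that we know of for arbitrary states:

\begin{theorem}[\cite{glfbe,gross}]\label{thm:old}
A fixed state of rank $r$ is determined with high probability by
$O(r\,2^n n^2)$ independent, uniformly random settings.
\end{theorem}

To state our result, put
\[
  \Lambda=\min\big\{(7/6)^n,\ (\mathrm{e}n)^{C_0\log(9r)}\big\},
\]
where $C_0$ is an absolute constant.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\rho$ be a state of rank at most $r\le d$, and let $\omega\ge1$.
Draw
\[
  m\ge 10^5\,\Lambda\, r\,(3/2)^n\,n(n+\omega)
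\]
settings independently and uniformly. With probability at least
$1-\mathrm{e}^{-\omega}$, every state $\rho'$ satisfies
\begin{equation}\label{eq:stable}
  \|\rho'-\rho\|_1\le m\sqrt{rd}\;
  \max_{k}\sum_s|\rho'(b_k,s)-\rho(b_k,s)|.
\end{equation}
In particular, the settings determine $\rho$.
\end{theorem}

For bounded rank the rate is $(3/2)^n\operatorname{poly}(n)$. It is
$(3/2+o(1))^n$ whenever $\log(2r)=o(n/\log n)$, and it never exceeds
$O(r(7/4)^nn^2)$ for constant $\omega$. The first two statements are
asymptotic in nature, since our proof only gives $C_0<5\cdot10^6$.

The base $3/2$ cannot be lowered by choosing the settings differently.

\begin{proposition}\label{prop:lower}
Let $1\le r\le d$, and consider any probability distribution on lists
of $m\le\frac14 r(3/2)^n$ settings. There are two orthogonal states of
rank at most $r$ that produce identical data with probability at least
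$1/2$.
\end{proposition}

\subsection{Improvements}

The Main Theorem follows from a statement about general measurements.
Let $b$ be drawn from a distribution $F$ on a finite set of orthonormal
bases $\{\ket{b,s}\}_s$ of $\CC^d$. For a positive definite matrix
$\tau$, define the \emph{weighted covariance} and its quadratic form by
\[
  \Gamma_\tau(\Delta)=\EE_b\sum_s\frac{\Delta(b,s)}{\tau(b,s)}
  \ket{b,s}\bra{b,s},\qquad
  \Phi(\Delta,\tau)=\EE_b\sum_s\frac{\Delta(b,s)^2}{\tau(b,s)}.
\]
Let $Q$ be the projector onto $\ker\rho$. Every difference
$\rho'-\rho$ with $\rho'$ a state lies in the cone
\[
  \KK=\{\Delta=\Delta^*:\ Q\Delta Q\succeq0\}.
\]
We need two properties of $F$.

\begin{description}
\item[Completeness] The projectors $\ket{b,s}\bra{b,s}$, with $b$ in
the support of $F$, span the Hermitian matrices. Equivalently,
$\Gamma_\tau$ is positive definite.
\item[Sensitivity] The \emph{sensitivity} of $F$ at $\rho$ is the
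largest $h$ such that
\begin{equation}\label{eq:h}
  \Phi(\Delta,\tau)\ge h\|\Delta\|_1^2
\end{equation}
for all $\Delta\in\KK$ and all positive definite states $\tau$.
\end{description}

Completeness implies $h>0$, and the choice $\Delta=\tau$ shows that
$h\le1$.

\begin{theorem}\label{thm:general}
Let $F$ be complete, with sensitivity $h$ at $\rho$. The conclusion of
Theorem~\ref{thm:main} holds for $m\ge10^4\,n(n+\omega)/h$ independent
draws from $F$.
\end{theorem}

A second improvement concerns the rank. If the settings may be biased
towards $\sigma_3$, then Proposition~\ref{prop:lower} is tight up to a
factor $O(\log 2r)$ for all $n$ and $r$.

\begin{theorem}\label{thm:biased}
Let $\rho$ be a state of rank at most $r$, and let $\omega\ge1$. Use
the setting $(3,\dots,3)$ and, for each $0\le\ell<n$,
\[
  m_\ell=\big\lceil 2r(3/2)^{n-\ell}\,(2\log(2r)+2\ell+\omega+1)\big\rceil
\]
independent settings whose first $\ell$ letters equal $3$ and whose
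other letters are uniformly random. These are at most
$40\,r(3/2)^n(\omega+\log 2r)$ settings in total. They determine $\rho$
with probability at least $1-\mathrm{e}^{-\omega}$.
\end{theorem}

Thus the optimal number of non-adaptive settings for a pure state is
$\Theta((3/2)^n)$ at any small constant failure probability. The proof
of Theorem~\ref{thm:biased} is algebraic and gives no bound under
noise.

\section{Relation with previous work and history}

Compressed tomography and the golfing scheme were introduced in
\cite{glfbe,gross}. Liu \cite{liu} proved a restricted isometry
property for Pauli strings. All three papers treat scalar measurements,
for which a parameter count rules out rates below order $rd$. Later
results on stabilizer states and designs \cite{kzg,gilles} also sample
one scalar at a time.

Complete bases are better understood when they are entangled.
Voroninski \cite{voroninski} showed that a constant number of
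Haar-random bases suffices for a pure state. Acharya, Kypraios and
Gu\c{t}\u{a} \cite{akg} analyzed the Fisher information of Haar-random
bases and studied random Pauli settings numerically. Kalev, Kosut and
Deutsch \cite{kkd} emphasized that positivity alone can do the work of
trace-norm minimization.

For product bases, Pereira, Zambrano and Delgado \cite{pzd} recover
\emph{generic} pure states from $O(n)$ settings. They fix the basis on
some of the qubits and merge conditional states recursively. Grewal et
al.\ \cite{grewal} use such a recursion to learn every pure state from
about $2^n$ copies with Pauli measurements. We borrow the recursion for
Theorem~\ref{thm:biased}; the new ingredient there is
Lemma~\ref{lem:uncertainty}. The number of copies, studied also in
\cite{gkkt}, is a different resource from the number of settings, and
we claim no improvement of it.

Our starting point is the idea of Kueng and Gross \cite{kg}, who built
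on the work of Cand\`es and Plan \cite{cp}: the golfing scheme copes
with an anisotropic ensemble if the inverse covariance is applied to
the residual before each step. They treat sparse vectors and scalar
measurements, and suggest an extension to matrices. Three things change
for Pauli settings.
\begin{itemize}
\item One sample consists of $d$ dependent numbers. This is what makes
rates below $rd$ possible.
\item The unweighted covariance has condition number $3^n$, since a
string of weight $w$ is measured with probability $3^{-w}$. Its inverse
is the map used for classical shadows \cite{hkp}. We invert the
weighted covariances instead, as in the theory of optimal dual frames
\cite{scott,dp}, and remove the dependence on the weight by a minimax
argument.
\item We bound these covariances only on the cone $\KK$. This is the
main new estimate (Lemma~\ref{lem:sensitivity}), and the base $3/2$
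comes from it.
\end{itemize}
Several other tools are borrowed. Truncation within a golfing scheme is
familiar from phase retrieval \cite{gkk,huangli}, and spectral
truncation from robust statistics \cite{minsker}.
Lemma~\ref{lem:monogamy} is an instance of the conditioning argument of
Brand\~ao and Harrow \cite{bh}. Lorentz normal forms for two qubits,
which underlie Lemma~\ref{lem:qubit}, appear in \cite{vdd}.

\section{Proof}

\subsection{Notation}

We write $\|\cdot\|_p$ for the Schatten norms and $|x|$ for the
Euclidean norm of a vector. Logarithms are natural. The dual cone
$\KK^*$ consists of the Hermitian $N$ with $\tr(N\Delta)\ge0$ for all
$\Delta\in\KK$.

Let $\Delta$ be a Hermitian matrix on $k$ qubits. Once a qubit $j$ has
been singled out, we write it as the first tensor factor and expand
\begin{equation}\label{eq:expand}
  \Delta=\sum_{\mu=0}^3\sigma_\mu\otimes A_\mu,\qquad
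  \Delta_{i,\pm}:=\bra{i,\pm}\Delta\ket{i,\pm}=A_0\pm A_i .
\end{equation}
Here $\sigma_0=\Id$, the $A_\mu$ are Hermitian matrices on $k-1$
qubits, and the partial trace is $\tr_j\Delta=2A_0$.

If $\|\Delta\|_2=1$, we may regard $\Delta$ as the unit vector
$\sum_{p,q}\Delta_{pq}\ket p\ket q$ of $k$ left qubits
$\mathsf L_1,\dots,\mathsf L_k$ and $k$ right qubits
$\mathsf R_1,\dots,\mathsf R_k$. In the orthonormal basis
$\{\sigma_\mu/\sqrt2\}$, its reduced state on $\mathsf L_j\mathsf R_j$
is the $4\times4$ matrix
\[
  (G_j)_{\mu\nu}=2\tr(A_\mu A_\nu).
\]
A vector $x\in\CC^4$ is a product vector in this basis exactly when
$\det\sum_\mu x_\mu\sigma_\mu=0$, that is, when
\[
  x^T\eta x=0,\qquad \eta:=\diag(-1,1,1,1).
\]
The \emph{separable} states are the mixtures of $xx^*$ over unit
product vectors $x$. Let $\dist(G)$ be the trace-norm distance from $G$
to the separable states.

\subsection{Large deviation bounds}

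\begin{proposition}[Matrix Bernstein inequality \cite{tropp}]
Let $M_k$ be finitely many independent Hermitian $d\times d$ matrices
with $\EE M_k=0$, $\|M_k\|_\infty\le B$ and
$\|\sum_k\EE M_k^2\|_\infty\le v$. For $t\ge0$,
\[
  \Pr\Big(\Big\|\sum_kM_k\Big\|_\infty\ge t\Big)
  \le2d\exp\Big(-\frac{t^2/2}{v+Bt/3}\Big).
\]
\end{proposition}

Our random matrices will come with a second moment bound only. The next
lemma shows that this is enough.

\begin{lemma}[Truncation]\label{lem:truncation}
Let $Y$ be a random Hermitian matrix with $\|\EE Y^2\|_\infty\le1/h$.
Obtain $Y'$ from $Y$ by setting the eigenvalues of modulus greater than
$16/h$ to zero. For independent copies $Y_1',\dots,Y_q'$,
\[
  \Pr\Big(\Big\|\frac1q\sum_kY_k'-\EE Y\Big\|_\infty>\frac18\Big)
  \le2d\,\mathrm{e}^{-qh/900}.
\]
\end{lemma}

\begin{proof}
We have $\pm(Y-Y')\preceq hY^2/16$, so
$\|\EE Y-\EE Y'\|_\infty\le1/16$. Apply the Bernstein inequality to
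$M_k=Y_k'-\EE Y'$ with $B=32/h$, $v=q/h$ and $t=q/16$. The exponent is
$-3qh/2560\le-qh/900$.
\end{proof}

\subsection{Fundamental estimates}

In this subsection $F$ is the uniform distribution on settings. We
bound its sensitivity by removing one qubit at a time. Each step costs
a factor $2/3$, times a correction governed by the quadratic form of
the following lemma.

\begin{lemma}[One qubit]\label{lem:qubit}
For $t\in\RR^3$ with $|t|\le1$, let $W$ be the real symmetric
$4\times4$ matrix with
\[
  x^*Wx=\sum_{i=1}^3(1+t_i^2)\,|x_0-t_ix_i|^2-|x_0|^2 .
\]
Put $K=58^3$. Every state $G$ on $\CC^4$ satisfies
\[
  \tr(WG)\ge-\min\{1/7,\ K\dist(G)^2\}.
\]
\end{lemma}

\begin{proof}
Let $a=|x_0|$ and $u=|\sum_it_ix_i|$. By Cauchy--Schwarz,
$u^2\le\sum_{i\ge1}|x_i|^2$ and $u^2\le3\sum_it_i^2|x_i|^2$. Dropping
the factors $1+t_i^2$ gives $x^*Wx\ge2a^2-2au+u^2/3$. Hence
\begin{align*}
  x^*(W+\tfrac17\Id)x&\ge\tfrac{15}{7}a^2-2au+\tfrac{10}{21}u^2,\\
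  x^*(W+\eta-\tfrac17\Id)x&\ge\tfrac67a^2-2au+\tfrac{25}{21}u^2 .
\end{align*}
In both lines the product of the outer coefficients is $150/147>1$, so
both expressions are non-negative. The first line proves
$\tr(WG)\ge-1/7$. The second gives
\begin{equation}\label{eq:definite}
  W+\eta\succeq\Id/7 .
\end{equation}
For the remaining bound we may assume, by continuity, that all
$t_i\ne0$.

\emph{A normal form.} By (\ref{eq:definite}), $W$ and $\eta$ can be
diagonalized simultaneously by a real congruence. So there is a real
matrix $T$, with columns $f_0,\dots,f_3$, such that
\[
  T^T\eta T=\eta,\qquad T^TWT=\diag(w_0,w_1,w_2,w_3).
\]
Each $f_\mu$ has norm at least $1$, and (\ref{eq:definite}) yields
\[
  w_0-1\ge|f_0|^2/7\ge1/7,\qquad w_i+1\ge1/7\quad(i=1,2,3).
\]
It follows that $W+w_0\eta\succeq0$. Testing this on $(1,0,0,0)$ gives
$w_0\le2+|t|^2\le3$, and therefore $|f_0|^2\le14$. In the coordinates
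$y=T^{-1}x$,
\[
  |y|^2=x^*\eta x+2|f_0^T\eta x|^2\le29|x|^2 .
\]
Since $T^{-1}=\eta T^T\eta$ has the same norm as $T$, we also have
$|y|^2\ge|x|^2/29$.

\emph{The coefficients.} The linear forms $v_0=x_0$ and
$v_i=x_0-t_ix_i$ are independent. Hence $W$ is invertible and has
exactly one negative eigenvalue. After reordering, $w_1,w_2>0$ and
$w_3=-\lambda$ with $0<\lambda\le6/7$. From $x_i=(v_0-v_i)/t_i$ we read
off
\[
  (W^{-1})_{00}=-1,\qquad
  (W^{-1})_{ii}=\frac1{t_i^2}\Big(\frac1{1+t_i^2}-1\Big)
  =-\frac1{1+t_i^2}.
\]
Now compute $\tr(\eta W^{-1})$ in both coordinate systems, and use
$\sum_i(1+t_i^2)\le4$:
\[
  -\frac1{w_0}+\frac1{w_1}+\frac1{w_2}-\frac1\lambda
  =1-\sum_{i=1}^3\frac1{1+t_i^2}\le1-\frac94 .
\]
As $w_0>1$, this gives $1/\lambda\ge1/4+1/w_i$ for $i=1,2$, and so
$w_i\ge\lambda+\lambda^2/4$. The same bound holds for $w_0$, because
$w_0\ge8/7$ and $\lambda\le6/7$.

\emph{Comparison with separable states.} Define $V$ by
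$x^*Vx=|y_0|^2+|y_1|^2+|y_2|^2-|y_3|^2$, so that $\|V\|_\infty\le29$. A
product vector satisfies $y_3^2=y_0^2-y_1^2-y_2^2$, and hence
$x^*Vx\ge0$. Thus $\tr(VG)\ge-29\dist(G)$. The bounds on the $w_\mu$
show that
\[
  x^*Wx\ge\Big(\lambda+\frac{\lambda^2}8\Big)x^*Vx
  +\frac{\lambda^2}8|y|^2 .
\]
Consequently
$\tr(WG)\ge-58\lambda\dist(G)+\lambda^2/232\ge-58^3\dist(G)^2$.
\end{proof}

So a qubit causes an additional loss only if its left and right copies
are entangled. For a matrix of small trace norm, this cannot happen
appreciably at every qubit.

\begin{lemma}[Monogamy]\label{lem:monogamy}
Let $\Delta$ be a Hermitian matrix on $k\ge1$ qubits with
$\|\Delta\|_2=1$. Some qubit $j$ satisfies
\[
  \dist(G_j)^2\le\frac{36\log\|\Delta\|_1}{k}.
\]
\end{lemma}

\begin{proof}
We use standard properties of the von Neumann entropy and the mutual
information \cite{wilde}. Let $\lambda_a$ be the non-zero singular
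values of $\Delta$. By Jensen's inequality, the entropy of the right
register $\mathsf R$ is
\[
  H=2\sum_a\lambda_a^2\log(1/\lambda_a)\le2\log\|\Delta\|_1 .
\]
Measure each $\mathsf L_j$ with the six-outcome measurement
$\{\frac13\ket{i,\pm}\bra{i,\pm}\}$, and call the outcome $\xi_j$. The
outcomes are classical, so $I(\xi_1\dots\xi_k:\mathsf R)\le H$. By the
chain rule and monotonicity under partial traces, some $j$ has
\[
  I(\xi_j:\mathsf R_j\mid\xi_1\dots\xi_{j-1})\le H/k .
\]
Let $G^\xi$ be the state of $\mathsf L_j\mathsf R_j$ conditioned on
$\xi=(\xi_1,\dots,\xi_{j-1})$. Let $E^\xi$ be $G^\xi$ minus the product
of its two marginals. Since $G_j=\EE_\xi G^\xi$, we have
$\dist(G_j)\le\EE_\xi\|E^\xi\|_1$.

Put $E^\xi_{i,\pm}=\frac13\bra{i,\pm}E^\xi\ket{i,\pm}$, an operator on
$\mathsf R_j$. Pinsker's inequality bounds the squared trace-norm
distance between a bipartite state and the product of its marginals by
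twice the mutual information. Applied to $\xi_j$ and $\mathsf R_j$, it
gives
\[
  \EE_\xi\sum_{i,\pm}\|E^\xi_{i,\pm}\|_1\le\sqrt{2H/k}.
\]
Finally,
$E^\xi=\sum_{i,\pm}(3\ket{i,\pm}\bra{i,\pm}-\Id)\otimes E^\xi_{i,\pm}$,
and each first factor has trace norm $3$. Hence
$\dist(G_j)\le3\sqrt{2H/k}$.
\end{proof}

\begin{lemma}[Sensitivity]\label{lem:sensitivity}
At every state of rank at most $r$, the uniform distribution on
settings has sensitivity $h\ge(2/3)^n/(9r\Lambda)$, where $C_0=21K$.
\end{lemma}

\begin{proof}
Call a Hermitian matrix \emph{admissible} if it has at most $r$
negative eigenvalues. Every $\Delta\in\KK$ is admissible, since it is
positive semidefinite on a subspace of codimension at most $r$.
Compressions of admissible matrices, such as the $\Delta_{i,\pm}$, are
admissible. For admissible $\Delta$ and positive definite $\tau$,
Cauchy--Schwarz gives
\begin{equation}\label{eq:elementary}
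  \|\Delta\|_1\le\tr\Delta+2\sqrt r\,\|\Delta\|_2,\qquad
  \Phi(\Delta,\tau)\ge\frac{(\tr\Delta)^2}{\tr\tau}.
\end{equation}
Define
\[
  \epsilon_k=\min\Big\{\frac17,\frac{18K\log(9r)}k\Big\},\qquad
  c_k=\Big(\frac23\Big)^k\prod_{i=1}^k(1-\epsilon_i).
\]
We show by induction that, on $k$ qubits,
\begin{equation}\label{eq:induction}
  \Phi(\Delta,\tau)\ge c_k\frac{\|\Delta\|_2^2}{\tr\tau}
\end{equation}
for all admissible $\Delta$ and all positive definite $\tau$.

For $k=0$ this is an identity. Let $k\ge1$, and normalize so that
$\|\Delta\|_2=\tr\tau=1$. If $\tr\Delta\ge1$, the second inequality in
(\ref{eq:elementary}) proves the claim. Otherwise the first gives
$\|\Delta\|_1\le3\sqrt r$. Lemma~\ref{lem:monogamy} then supplies a
qubit $j$ with $\dist(G_j)^2\le18\log(9r)/k$.

Expand at this qubit as in (\ref{eq:expand}). We have
$\tr\tau_{i,\pm}=(1\pm t_i)/2$, where $t$ is the Bloch vector of the
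$j$-th marginal of $\tau$, so that $|t|<1$. The induction hypothesis
gives
\begin{align*}
  \Phi(\Delta,\tau)
  &=\frac13\sum_{i,\pm}\Phi(\Delta_{i,\pm},\tau_{i,\pm})
   \ge\frac{c_{k-1}}3\sum_{i,\pm}\frac{2\|A_0\pm A_i\|_2^2}{1\pm t_i}\\
  &=\frac{4c_{k-1}}3\sum_{i=1}^3
   \Big(\|A_i\|_2^2+\frac{\|A_0-t_iA_i\|_2^2}{1-t_i^2}\Big)
   \ge\frac{2c_{k-1}}3\big(1+\tr(WG_j)\big).
\end{align*}
The last step uses $1/(1-t_i^2)\ge1+t_i^2$ and
$2\sum_\mu\|A_\mu\|_2^2=1$. By Lemma~\ref{lem:qubit},
$\tr(WG_j)\ge-\epsilon_k$. This proves (\ref{eq:induction}).

Each factor $(1-\epsilon_k)^{-1}$ is at most $7/6$ and at most
$\exp(7\epsilon_k/6)$. Since $\sum_{k\le n}1/k\le\log(\mathrm{e}n)$, we
obtain $c_n\ge(2/3)^n/\Lambda$. For a state $\tau$,
(\ref{eq:elementary}) and (\ref{eq:induction}) now give
\[
  \|\Delta\|_1\le\big(1+2\sqrt{r/c_n}\big)\sqrt{\Phi(\Delta,\tau)}
  \le3\sqrt{r\,\Phi(\Delta,\tau)/c_n}.\qedhere
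\]
\end{proof}

The Pauli settings are complete. The Main Theorem therefore follows
from Lemma~\ref{lem:sensitivity} and Theorem~\ref{thm:general}, which
we prove next.

\subsection{Convex geometry}

Let $F$ be any complete ensemble with sensitivity $h$. The following
lemma takes the place of the multiplication by the inverse covariance
in \cite{kg}.

\begin{lemma}[Preconditioning]\label{lem:precondition}
For every Hermitian $Z$ there are Hermitian matrices $Y_b$, each
diagonal in the basis $b$, such that
\[
  \EE_bY_b-Z\in\KK^*,\qquad
  \|\EE_bY_b^2\|_\infty\le\|Z\|_\infty^2/h .
\]
\end{lemma}

\begin{proof}
Assume $\|Z\|_\infty=1$. Let $\mathcal Y$ be the closed convex set of
diagonal families $(Y_b)$, indexed by the support of $F$, that satisfy
the first condition.

Fix a positive definite state $\tau$. By completeness,
$2\tr(Z\Delta)-\Phi(\Delta,\tau)$ attains its maximum over the closed
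convex cone $\KK$ at some $\Delta$. The first-order conditions are
\[
  N:=\Gamma_\tau(\Delta)-Z\in\KK^*,\qquad\tr(N\Delta)=0 .
\]
Thus $\Delta=\Gamma_\tau^{-1}(Z+N)$. The family
\[
  Y_b=\sum_s\frac{\Delta(b,s)}{\tau(b,s)}\ket{b,s}\bra{b,s}
\]
has mean $Z+N$, so it belongs to $\mathcal Y$. By (\ref{eq:h}),
\[
  \tr(\tau\,\EE Y_b^2)=\Phi(\Delta,\tau)=\tr(Z\Delta)
  \le\|\Delta\|_1\le\sqrt{\Phi(\Delta,\tau)/h}.
\]
Hence $\inf_{\mathcal Y}\tr(\tau\,\EE Y_b^2)\le1/h$. This extends to
singular states $\tau$: apply it to
$(1-\varepsilon)\tau+\varepsilon\Id/d\succeq(1-\varepsilon)\tau$ and
let $\varepsilon\to0$.

The function $\tr(\tau\,\EE Y_b^2)$ is continuous, convex in $(Y_b)$
and linear in $\tau$, and the states form a compact convex set. The
minimax theorem \cite{sion} gives
\[
  \inf_{\mathcal Y}\|\EE Y_b^2\|_\infty
  =\sup_\tau\inf_{\mathcal Y}\tr(\tau\,\EE Y_b^2)\le1/h .
\]
The infimum on the left is attained, because the sublevel sets are
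compact.
\end{proof}

We say that the bases $b_1,\dots,b_m$ \emph{certify} a Hermitian matrix
$Z$ if there is an identity of Hermitian matrices
\begin{equation}\label{eq:certificate}
  \sum_{k=1}^mD_k=Z-Z'+N+QEQ,
\end{equation}
where each $D_k$ is diagonal in the basis $b_k$ and
\[
  \sum_k\|D_k\|_\infty\le\frac{22}h,\qquad
  \|Z'\|_\infty\le\frac1{8d},\qquad
  N\in\KK^*,\qquad\|E\|_\infty\le\frac16 .
\]

\begin{lemma}[Inexact duality]\label{lem:duality}
Suppose that the bases certify $Q$, as well as $P$ and $-P$ for every
Pauli string $P$. Then every state $\rho'$ satisfies
\[
  \|\rho'-\rho\|_1\le\frac{80\sqrt{rd}}h\,\delta,\qquad
  \delta:=\max_k\sum_s|\rho'(b_k,s)-\rho(b_k,s)| .
\]
\end{lemma}

\begin{proof}
Let $\Delta=\rho'-\rho\in\KK$ and
$\beta=22\delta/h+\|\Delta\|_1/(8d)$. Take the inner product of
(\ref{eq:certificate}) with $\Delta$. Since $\tr(N\Delta)\ge0$ and
$Q\Delta Q\succeq0$, every certified $Z$ obeys
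\[
  \tr(Z\Delta)\le\beta+\tfrac16\tr(Q\Delta).
\]
The choice $Z=Q$ gives $\tr(Q\Delta)\le6\beta/5$. The choices $Z=\pm P$
then give $|\tr(P\Delta)|\le6\beta/5$ for all $d^2$ strings. By
Parseval's identity, $\|\Delta\|_2\le\frac65\sqrt d\,\beta$. As
$\tr\Delta=0$, the first inequality in (\ref{eq:elementary}) yields
\[
  \|\Delta\|_1\le\tfrac{12}5\sqrt{rd}\,\beta
  \le53\sqrt{rd}\,\delta/h+\tfrac3{10}\|\Delta\|_1 .
\]
Rearranging proves the claim.
\end{proof}

\subsection{Construction of the certificate}

\begin{lemma}\label{lem:golfing}
If $m\ge10^4n(n+\omega)/h$, then the hypothesis of
Lemma~\ref{lem:duality} holds with probability at least
$1-\mathrm{e}^{-\omega}$.
\end{lemma}

Since $80/h\le m$, this completes the proofs of
Theorems~\ref{thm:general} and~\ref{thm:main}.

\begin{proof}
Form $l=n+1$ disjoint batches of $q=\lceil900(5n+\omega)/h\rceil$ bases
each. The assumption on $m$ ensures that $lq\le m$.

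Fix a target $Z_0$ with $\|Z_0\|_\infty\le1$. Step $i$ starts from a
residual $Z_{i-1}$ that depends only on the earlier batches. If
$Z_{i-1}=0$, all matrices in this step are taken to be zero. Otherwise,
let $(Y_b)$ be the family that Lemma~\ref{lem:precondition} provides
for $Z_{i-1}$, and put $N_i=\EE_bY_b-Z_{i-1}\in\KK^*$. Let $Y_b'$ be
the truncation of $Y_b$ at the level $16\|Z_{i-1}\|_\infty/h$. Define
\[
  S_i=\frac1q\sum_{k\in\text{batch }i}Y'_{b_k},\qquad
  E_i=S_i-Z_{i-1}-N_i,\qquad
  Z_i=QE_iQ-E_i .
\]
Condition on the earlier batches and apply Lemma~\ref{lem:truncation}
to $Y_b/\|Z_{i-1}\|_\infty$. Except with probability
$2d\,\mathrm{e}^{-qh/900}$,
\[
  \|E_i\|_\infty\le\tfrac18\|Z_{i-1}\|_\infty,
  \qquad\text{and hence}\qquad
  \|Z_i\|_\infty\le\tfrac14\|Z_{i-1}\|_\infty .
\]

Suppose that all $l$ steps succeed. The identities
$S_i=Z_{i-1}-Z_i+N_i+QE_iQ$ add up to
\[
  \sum_iS_i=Z_0-Z_l+\sum_iN_i+Q\Big(\sum_iE_i\Big)Q .
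\]
We have $\sum_i\|Z_{i-1}\|_\infty\le4/3$. So the diagonal summands on
the left have total norm at most $64/(3h)\le22/h$, and
$\|\sum_iE_i\|_\infty\le1/6$. Also
$\|Z_l\|_\infty\le4^{-(n+1)}\le1/(8d)$. Thus $Z_0$ is certified.

Run this construction, with the same batches, for each of the
$2d^2+1\le3d^2$ targets. As $l\le d$, the probability that any step of
any run fails is at most
\[
  6d^4\,\mathrm{e}^{-qh/900}\le6\cdot16^n\,\mathrm{e}^{-5n-\omega}
  \le\mathrm{e}^{-\omega}.\qedhere
\]
\end{proof}

\subsection{Biased settings}

For Theorem~\ref{thm:biased} we track the dimension of the space of
undetected perturbations. The following uncertainty relation shows that
this dimension decays geometrically.

For a real vector space $V$ of Hermitian matrices on $k$ qubits, let
$V(b)=\{\Delta(b,\cdot):\Delta\in V\}$ and
\[
  f(V)=\sum_{b\in\{1,2,3\}^k}\dim V(b).
\]
The \emph{joint range} of $V$ is the span of the ranges of its
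elements.

\begin{lemma}[Uncertainty relation]\label{lem:uncertainty}
If the joint range of $V$ has dimension at most $R$, with $R>0$, then
$f(V)\ge2^k\dim V/R$.
\end{lemma}

\begin{proof}
We use induction on $k$ and, for fixed $k$, on $D=\dim V$. We may
assume that $D>0$ and that the joint range $U$ has dimension exactly
$R$.

\emph{Case 1: $\tr_j$ vanishes on $V$ for every $j$.} This includes
$k=0$. The space $V$ lies in the span of the strings
$P_b=\bigotimes_j\sigma_{b_j}$, and $f(V)$ counts the $b$ for which
$P_b$ is not orthogonal to $V$. By Parseval's identity, the squared
$2$-norms of the projections of the $P_b$ onto $V$ sum to $2^kD$. Each
is at most $\|\Pi P_b\Pi\|_2^2\le R$, where $\Pi$ projects onto $U$. So
$f(V)\ge2^kD/R$.

\smallskip
In the remaining cases, choose $j$ such that
$V_0=\{\Delta\in V:\tr_j\Delta=0\}$ is a proper subspace. Write
$\dim V_0=\theta D$, and expand at qubit $j$ as in (\ref{eq:expand}).

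\emph{Case 2: $\theta\le1/2$.} For $i=1,2,3$, let
\[
  V_{i,+}=\{\Delta_{i,+}:\Delta\in V\},\qquad
  V_{i,-}=\{\Delta_{i,-}:\Delta\in V,\ \Delta_{i,+}=0\}.
\]
Their joint ranges lie in $\bra{i,\pm}U$, so they have dimension at
most $R$. Restriction to the outcomes with $s_j=+$ maps $V(i,b')$ onto
$V_{i,+}(b')$, and its kernel contains a copy of $V_{i,-}(b')$. Hence
$f(V)\ge\sum_{i,\pm}f(V_{i,\pm})$.

The sum $\dim V_{i,+}+\dim V_{i,-}$ is the rank of the map
$\Delta\mapsto(A_0,A_i)$ on $V$. This equals $(1-\theta)D$ plus the
rank of $\Delta\mapsto A_i$ on $V_0$. The three maps
$\Delta\mapsto A_i$ are jointly injective on $V_0$. Therefore
\[
  \sum_{i,\pm}\dim V_{i,\pm}\ge3(1-\theta)D+\theta D\ge2D,
\]
and the induction hypothesis gives $f(V)\ge2^{k-1}\cdot2D/R$.

\emph{Case 3: $\theta>1/2$.} Summation over $s_j$ maps $V(i,b')$ onto
$(\tr_jV)(b')$ and annihilates $V_0(i,b')$. Hence
\begin{equation}\label{eq:split}
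  f(V)\ge f(V_0)+3f(\tr_jV).
\end{equation}
Let $U_0\subseteq U$ be the joint range of $V_0$, and write
$\dim U_0=\alpha R$ with $0<\alpha\le1$. For a subspace $U'$, put
$L(U')=\bra{3,+}U'+\bra{3,-}U'$. We claim that
$\dim L(U_0)\le\frac32\alpha R$.

Indeed, each $\Delta=\sum_{i=1}^3\sigma_i\otimes A_i$ in $V_0$
satisfies
\[
  \Delta^2\preceq3\sum_i(\sigma_i\otimes A_i)^2
  =\tfrac32\,\Id\otimes\tr_j(\Delta^2).
\]
Let $M$ be the sum of $\Delta^2$ over a basis of $V_0$, and let
$S=\tr_jM$. Then $\range M=U_0$, $\range S=L(U_0)$ and
$M\preceq\frac32\Id\otimes S$. With the inverse taken on the range of
$S$, the positive semidefinite matrix
$(\Id\otimes S^{-1/2})M(\Id\otimes S^{-1/2})$ has trace $\rank S$, norm
at most $3/2$ and rank at most $\alpha R$. This proves the claim.

The joint range of $\tr_jV$ lies in $L(U)$, and
\[
  \dim L(U)\le\tfrac32\alpha R+2(1-\alpha)R=\tfrac12(4-\alpha)R .
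\]
Apply the induction hypothesis to both terms of (\ref{eq:split}):
\[
  f(V)\ge\frac{2^kD}R
  \Big(\frac\theta\alpha+\frac{3(1-\theta)}{4-\alpha}\Big).
\]
Since $1/\alpha\ge1\ge3/(4-\alpha)$ and $\theta>1/2$, the bracket is at
least
\[
  \frac12\Big(\frac1\alpha+\frac3{4-\alpha}\Big)
  =1+\frac{(1-\alpha)(2-\alpha)}{\alpha(4-\alpha)}\ge1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biased}]
For $x\in\{\pm\}^\ell$, let $\rho_x$ be the compression of $\rho$ to
the outcome $x$ of $\sigma_3$ on the first $\ell$ qubits. It is a
positive semidefinite matrix of rank at most $r$ on $n-\ell$ qubits.
For $\ell<n$, define
\[
  U_x=\big(\ket{3,+}\otimes\range\rho_{x+}\big)\oplus
      \big(\ket{3,-}\otimes\range\rho_{x-}\big).
\]
This space has dimension at most $2r$ and does not depend on the
settings.

Let $V^{(0)}$ be the space of Hermitian matrices with range in $U_x$.
Let $b'_1,b'_2,\dots$ be the random parts of the settings of level
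$\ell$, and put
$V^{(i)}=\{\Delta\in V^{(i-1)}:\Delta(b_i',\cdot)=0\}$.
Lemma~\ref{lem:uncertainty} gives
\[
  \EE\big[\dim V^{(i)}\mid V^{(i-1)}\big]
  \le(1-p)\dim V^{(i-1)},\qquad p=\frac{(2/3)^{n-\ell}}{2r}.
\]
By Markov's inequality,
\[
  \Pr(V^{(m_\ell)}\ne0)\le4r^2\mathrm{e}^{-pm_\ell}
  \le\mathrm{e}^{-\omega-2\ell-1}.
\]
Sum over the $2^\ell$ strings $x$ and over $\ell$. With probability at
least $1-\mathrm{e}^{-\omega}$, all the final spaces are zero.

On this event, let $\rho'$ be a state with the same data as $\rho$. We
show that $\rho'_x=\rho_x$ by downward induction on $\ell$. For
$\ell=n$ this is the information supplied by the setting
$(3,\dots,3)$. For $\ell<n$, the matrices $\rho_x$ and $\rho'_x$ have
the same diagonal blocks $\rho_{x\pm}$. Both are positive semidefinite,
so both have range in $U_x$. Their difference lies in
$V^{(m_\ell)}=0$. The case $\ell=0$ is $\rho'=\rho$.

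The bound on the number of settings follows from
$\sum_{\ell\ge0}(2/3)^\ell=3$ and $\sum_{\ell\ge0}\ell(2/3)^\ell=6$.
\end{proof}

\subsection{The lower bound}

The obstruction is the familiar one of a GHZ state, whose phase is lost
as soon as one qubit is measured along the wrong axis.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $j=\min\{\lfloor\log_2r\rfloor,n-1\}$, so that $r/2\le2^j\le r$.
For $c\in\{1,2,3\}^n$, put
$\ket{u_\pm}=\bigotimes_{i\le n-j}\ket{c_i,\pm}$ and
\[
  S_c=\big(\ket{u_+}\bra{u_-}+\ket{u_-}\bra{u_+}\big)
  \otimes\bigotimes_{i>n-j}\sigma_{c_i}.
\]
The non-zero eigenvalues of $S_c$ are $\pm1$, each with multiplicity
$2^j$. So $\rho_\pm=2^{-j-1}(S_c^2\pm S_c)$ are orthogonal states of
rank $2^j$.

The function $S_c(b,\cdot)$ vanishes unless $b_i\ne c_i$ for all
$i\le n-j$ and $b_i=c_i$ for all $i>n-j$. For fixed $b$ and uniform
$c$, this has probability $(2/3)^{n-j}3^{-j}\le2(2/3)^n/r$. Hence the
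list of $m$ settings distinguishes $\rho_+$ from $\rho_-$ with
probability at most $1/2$ on average over $c$, and therefore for some
fixed $c$.
\end{proof}

\section{Conclusion and Outlook}

The number of non-adaptive Pauli settings needed to determine an
arbitrary fixed state of rank $r$ is $r(3/2)^n$, up to a factor
$O(\log2r)$. For bounded rank, the preconditioned golfing scheme shows
that uniformly random settings attain this rate up to a power of $n$,
with a Lipschitz bound under noise.

We have not determined the correct dependence on a growing rank for
uniformly random settings. It may be possible to remove $\Lambda$ from
the Main Theorem. Our upper bounds also fix the state before the
settings are drawn. Whether a single list of $(3/2+o(1))^n$ settings
determines all pure states at once remains open.

\end{document}
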